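\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm,headheight=14pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbf G}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\IN}{I_N}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcR}{\mathcal R}
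\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm d}

\title[Extension of $I_N$-finite distributions by residues]
{Extension of $I_N$-finite tempered distributions by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ and $Q=LN$ be parabolic subgroups of a real linear reductive group $G$. Xiao proved that $I_N$-finite tempered distributions with Casselman--Wallach coefficients extend $I_N$-finitely from a $Q$-stable open subset of $G/P$ to the whole space, and that they form an exact functor of the coefficients. We give a short proof of both statements. It treats all $P$ and all coefficients at once, and it does not use the decomposition of $G/P$ into $Q$-orbits. The extension is a sum of residues of the Laplace transform of a matrix coefficient.
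\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Main results}\label{ssec:result}

Let $P=L_PU_P$ and $Q=LN$ be two parabolic subgroups of a real linear reductive group $G$ (see Section~\ref{ssec:groups}). Denote by $\IN$ the augmentation ideal of $\mcU(\fn_\C)$, where $\fn=\Lie N$. An element of an $\fn$-module $M$ is \emph{$\IN$-finite} if some power of $\IN$ kills it, and these elements form a submodule $M^{[\fn]}$.

A Casselman--Wallach representation $F$ of $L_P$, with $U_P$ acting trivially, defines a tempered bundle $\mcE_F=G\times^PF$ over $X=G/P$. Its Schwartz sections over a Nash open set $W\subset X$ form a Fr\'echet space $\mcS(W,\mcE_F)$, whose continuous dual $\mcS'(W,\mcE_F)$ is the space of tempered distributions. Our purpose is to give a short proof of the following theorem of Xiao \cite[Theorem~1]{Xia26}.

\begin{maintheorem}\label{thm:main}
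Suppose that the Nash open set $W\subset X$ is stable under $Q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F$ is a Casselman--Wallach representation of $L_P$, then each element of $\mcS'(W,\mcE_F)^{[\fn]}$ is the restriction of an element of $\mcS'(X,\mcE_F)^{[\fn]}$.
\item An exact sequence $0\to F_1\to F_2\to F_3\to0$ of Casselman--Wallach representations of $L_P$ induces an exact sequence
\[
 0\to\mcS'(W,\mcE_{F_3})^{[\fn]}\to\mcS'(W,\mcE_{F_2})^{[\fn]}\to\mcS'(W,\mcE_{F_1})^{[\fn]}\to0.
\]
\end{enumerate}
\end{maintheorem}

Earlier work on this question treats one $Q$-orbit at a time, by means of the Bruhat filtration of Casselman--Hecht--Mili\v{c}i\'{c} \cite{CHM00}. For minimal $Q$, Abe \cite{Abe12} obtained extensions from the meromorphic continuation of intertwining operators. For minimal $P$ and arbitrary $Q$, Xiao \cite{Xia26} describes the distributions along an orbit, regularizes them on an equivariant resolution of its closure, and reaches the exceptional inducing parameters by Abe's deformation argument. Xiao--Yu \cite{XY26} give a second proof for minimal $P$ in the course of proving Casselman's comparison conjecture. Building on Li--Liu--Yu \cite{LLY21}, they compare $\fn$-cohomology groups on the graded pieces of the Bruhat and normal-order filtrations. (They also report a different proof of that conjecture by H.~Xue, which we have not seen.)

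The passage from minimal to general $P$ in \cite{Xia26} needs three further ingredients. These are Casselman's subrepresentation theorem, a lifting theorem along each orbit, and the exactness of the smooth Casselman--Jacquet functor. Chan--Wu--Yu--Zhang \cite[Theorem~14.3]{CWYZ26} derived the last of these from a globalization theorem and an Artin--Rees lemma.

We deduce both parts of Theorem~\ref{thm:main} from one statement, in which the flag variety does not appear. Write $\mcZ(\fg)$ for the centre of $\mcU(\fg_\C)$ and $E'$ for the continuous dual of $E$.

\begin{maintheorem}\label{thm:abstract}
Let $E$ be a smooth Fr\'echet representation of $G$ of moderate growth which is annihilated by an ideal of finite codimension in $\mcZ(\fg)$. Let $E_0\subset E$ be a closed subspace stable under $Q$ and under $\fg$. Then restriction
\[
 (E')^{[\fn]}\longrightarrow(E_0')^{[\fn]}
\]
is surjective.
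\end{maintheorem}

The deduction uses only standard properties of Schwartz sections, recalled in Section~\ref{ssec:bundles}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Theorem~\ref{thm:abstract})]
By Lemmas~\ref{lem:induced} and~\ref{lem:schwartz}(a), Theorem~\ref{thm:abstract} applies to $E=\mcS(X,\mcE_F)$ and $E_0=\mcS(W,\mcE_F)$. This gives (i).

For (ii), put $E_i=\mcS(W,\mcE_{F_i})$ for $i=1,2,3$. By Lemma~\ref{lem:schwartz}(b) and the open mapping theorem, $E_1$ is a closed subspace of $E_2$ with quotient $E_3$. Hence
\[
 0\to(E_3')^{[\fn]}\to(E_2')^{[\fn]}\to(E_1')^{[\fn]}
\]
is exact. Moreover, $E_1$ is a closed subspace of $E=\mcS(X,\mcE_{F_2})$, stable under $Q$ and $\fg$. Theorem~\ref{thm:abstract} extends any $T\in(E_1')^{[\fn]}$ to an element of $(E')^{[\fn]}$, whose restriction to $E_2$ is a preimage of $T$.
\end{proof}

No result of \cite{Xia26}, \cite{XY26} or \cite{CWYZ26} is used. In particular, the case $P=G$ of Theorem~\ref{thm:main}(ii) reproves the exactness of the smooth Casselman--Jacquet functor, in its dual form.

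\subsection{Method and organization}\label{ssec:organization}

Let $T\in E_0'$ be $\IN$-finite, and let $a_t$ be a one-parameter subgroup of the centre of $L$ which contracts $N$ as $t\to+\infty$. For $v\in E_0$, the function $t\mapsto\langle T,a_tv\rangle$ is an exponential polynomial. Its value $\langle T,v\rangle$ at $t=0$ is therefore, up to sign, the sum of the residues of its Laplace transform. We extend $T$ by forming the same sum for a suitable continuous extension $S$ of $T$:
\begin{equation}\label{eq:formula}
 \langle\widetilde T,v\rangle=-\frac1{2\pi i}\oint_{|s|=R}\mcL(s,v)\,\dd s,
 \qquad
 \mcL(s,v)=\int_0^\infty e^{st}\langle S,a_tv\rangle\,\dd t .
\end{equation}
For this to work, $\mcL(s,v)$ must continue meromorphically in $s$. It must also have no poles in the disc $|s|\le R$ when $v\in\IN^mE$ and $m$ is large.

An arbitrary Hahn--Banach extension of $T$ need not have these properties, but it acquires them when averaged against a test function on $N$. The point of the proof is that this can be done without changing its values on $E_0$. Indeed, the matrix coefficients of $T$ on $N$ are polynomials of bounded degree, and on such polynomials a suitable test function acts as the Dirac measure.

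The rest of the argument is the classical mechanism behind asymptotic expansions of matrix coefficients, due to Harish-Chandra and Casselman--Mili\v{c}i\'{c} \cite{CM82}. We use it in the form that Wallach gave for tame functionals on smooth vectors \cite{Wal83}, \cite[Section~15.2]{Wal92}; its algebraic part goes back to Casselman--Osborne \cite{CO75}. We prove the little of this theory that we need. Convolution over $N$ and seminorm estimates on $\IN^mE$ also occur in \cite[Part~1]{CWYZ26}. Laurent coefficients of other meromorphic families are used to extend equivariant distributions by Hong--Sun \cite{HS15} and Gourevitch--Sahi--Sayag \cite{GSS16}.

Section~\ref{sec:conventions} collects definitions and standard facts. Section~\ref{sec:tame} constructs $S$, and Section~\ref{sec:continuation} continues $\mcL$. Section~\ref{sec:residues} checks that \eqref{eq:formula} proves Theorem~\ref{thm:abstract}.

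\section{Notation and conventions}\label{sec:conventions}

\subsection{Groups}\label{ssec:groups}

As in \cite{Xia26}, $G$ is an open subgroup of $\G(\R)$, where $\G$ is a connected reductive $\R$-group. Its parabolic subgroups are its intersections with the parabolic $\R$-subgroups of $\G$. Since $\G$ is connected, $\Ad(G)$ fixes $\mcZ(\fg)$ pointwise. We fix a maximal compact subgroup $K\subset G$ and an embedding of $\G$ in a general linear group. Let $\|g\|$ be the larger of the operator norms of $g$ and $g^{-1}$.

The decomposition $Q=LN$ is defined by a real cocharacter of $\G$, whose derivative we denote by $H\in\fg$. Thus $\ad H$ is diagonalizable with integer eigenvalues, its kernel is $\fl=\Lie L$, and $\fn$ is the sum of its positive eigenspaces. Put
\[
 a_t=\exp(-tH)\in L\qquad(t\in\R).
\]
For $m\ge0$, with the convention $\IN^0=\mcU(\fn_\C)$, the space $\IN^m$ is spanned by products $D$ of at least $m$ eigenvectors of $\ad H$ in $\fn$. For each such product,
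\begin{equation}\label{eq:contraction}
 \Ad(a_t)D=e^{-ct}D\qquad\text{with }c\ge m.
\end{equation}

We use the following form of Harish-Chandra's theorem on the centre (see \cite[Chapter~IV]{KV95}). There is an algebra homomorphism $\gamma_Q:\mcZ(\fg)\to\mcZ(\fl)$ such that
\begin{equation}\label{eq:HC}
 z-\gamma_Q(z)\in\fn\,\mcU(\fg_\C)\qquad(z\in\mcZ(\fg)),
\end{equation}
and $\mcZ(\fl)$ is a finitely generated module over its image. We write $\gamma_P$ for the corresponding map attached to $P$.

\subsection{Representations}\label{ssec:reps}

On a smooth Fr\'echet representation $E$ of $G$, each element of $\mcU(\fg_\C)$ acts continuously. The representation has \emph{moderate growth} if for every continuous seminorm $p$ there are a continuous seminorm $q$ and $r\ge0$ with
\[
 p(gv)\le\|g\|^rq(v)\qquad(g\in G,\ v\in E).
\]
It is \emph{Casselman--Wallach} if, in addition, its $K$-finite vectors form a Harish-Chandra module. In that case $E$ is nuclear and is annihilated by an ideal of finite codimension in $\mcZ(\fg)$.

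Lie algebras act on duals by $\langle\xi T,v\rangle=-\langle T,\xi v\rangle$. So a functional $T$ on an $\fn$-module $M$ satisfies $\IN^kT=0$ exactly when it vanishes on $\IN^kM$. Here $\IN^kM$ denotes the algebraic span, without closure.

\subsection{Bundles and Schwartz sections}\label{ssec:bundles}

Let $F$ be a Casselman--Wallach representation of $L_P$. Cover $X$ by finitely many translates $V_j$ of the open cell. Over each $V_j$ the map $G\to X$ has a Nash section, which trivializes $\mcE_F$ for all $F$ simultaneously. For a Nash open set $Y\subset X$, the Fr\'echet space $\mcS(Y,\mcE_F)$ is the image of
\begin{equation}\label{eq:schwartz-def}
 \bigoplus_j\mcS(Y\cap V_j)\widehat\otimes F
\end{equation}
under extension by zero and summation, with the quotient topology. Extension by zero to a larger Nash open set is continuous; see \cite[Section~6.1]{CS21}. Since $X$ is compact, $\mcS(X,\mcE_F)$ is the smoothly induced representation
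\[
 \{f\in C^\infty(G,F):f(gh)=h^{-1}f(g)\text{ for }g\in G,\ h\in P\},
\]
on which $G$ acts by left translation. The next two lemmas are well known, and we recall their proofs for convenience.

\begin{lemma}\label{lem:induced}
The smooth representation $\mcS(X,\mcE_F)$ has moderate growth and is annihilated by an ideal of finite codimension in $\mcZ(\fg)$.
\end{lemma}

\begin{proof}
The topology is given by the seminorms $\sup_{x\in K}p((uf)(x))$, where $u\in\mcU(\fg_\C)$ and $p$ is a continuous seminorm on $F$. For $g\in G$ and $x\in K$, write $g^{-1}x=x'h$ with $x'\in K$ and $h\in P$. Then $\|h\|\le C\|g\|$ and
\[
 (ugf)(x)=h^{-1}\bigl((\Ad(g^{-1})u)f\bigr)(x'),
\]
so moderate growth is inherited from $F$.

Evaluation at $1$ is $P$-equivariant, and $U_P$ acts trivially on $F$. By \eqref{eq:HC} for $P$, we get $(zf)(1)=\gamma_P(z)(f(1))$ for $z\in\mcZ(\fg)$. As $z$ commutes with $G$, it kills $\mcS(X,\mcE_F)$ whenever $\gamma_P(z)$ kills $F$. Such $z$ form an ideal of finite codimension.
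\end{proof}

A smooth section is \emph{flat} along a set if it vanishes there with all its derivatives.

\begin{lemma}\label{lem:schwartz}
Let $Y\subset X$ be a Nash open set.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Extension by zero is a topological isomorphism of $\mcS(Y,\mcE_F)$ onto the closed subspace of $\mcS(X,\mcE_F)$ consisting of the sections flat along $X\setminus Y$. This subspace is stable under $\fg$, and under every element of $G$ preserving $Y$.
\item The functor $F\mapsto\mcS(Y,\mcE_F)$ preserves short exact sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two facts. First, $\mcS(Y\cap V_j)$ is the closed subspace of $\mcS(V_j)$ consisting of the functions flat along $V_j\setminus Y$ \cite[Theorem~5.4.3]{AG08}. Second, $\widehat\otimes$ is exact on nuclear Fr\'echet spaces \cite[Appendix~A]{CHM00}. Thus $\mcS(Y\cap V_j)\widehat\otimes F$ is the kernel of
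\[
 \mcS(V_j)\widehat\otimes F\longrightarrow\bigl(\mcS(V_j)/\mcS(Y\cap V_j)\bigr)\widehat\otimes F .
\]
Pairing with elements of $F'$ shows that this kernel consists of the $F$-valued Schwartz functions flat along $V_j\setminus Y$.

(a) Compactly supported sections are dense in $\mcS(Y,\mcE_F)$, so the image consists of flat sections. Conversely, let $f$ be flat along $X\setminus Y$, and take a partition of unity $\chi_j\in C_c^\infty(V_j)$ on $X$. Then $\chi_jf\in\mcS(Y\cap V_j)\widehat\otimes F$, so $f=\sum_j\chi_jf$ lies in the image. The inverse is continuous by the open mapping theorem. The stability assertions are clear from the description by flatness.

(b) Left exactness follows from (a). Surjections are preserved because they are preserved by each summand of \eqref{eq:schwartz-def}.
\end{proof}

\section{A tame extension}\label{sec:tame}

From now on, $E$ and $E_0$ are as in Theorem~\ref{thm:abstract}. We fix $k\ge1$ and a functional $T\in E_0'$ vanishing on $\IN^kE_0$. This section extends $T$ to a functional on $E$ whose matrix coefficients along $a_t$ gain a factor $e^{-t}$ from each power of $\IN$.

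\begin{proposition}[tame extension]\label{prop:tame}
There are an extension $S\in E'$ of $T$, a number $d\ge0$ and a continuous seminorm $q$ on $E$ with the following property. For every $m\ge0$ and $D\in\IN^m$ there is a constant $C_D$ such that
\begin{equation}\label{eq:decay}
 |\langle S,a_tDv\rangle|\le C_D\,e^{(d-m)t}q(v)\qquad(t\ge0,\ v\in E).
\end{equation}
\end{proposition}

What matters is that $d$ does not depend on $m$.

\begin{proof}
Let $\mcP$ be the finite-dimensional space of functions on $N$ which are polynomials of degree less than $k$ in exponential coordinates. For $v\in E_0$ and $\xi\in\fn$, the $k$-th derivative of $\tau\mapsto\langle T,\exp(\tau\xi)v\rangle$ is $\langle T,\xi^k\exp(\tau\xi)v\rangle=0$. Hence
\[
 \langle T,\exp(\xi)v\rangle=\sum_{j<k}\frac{\langle T,\xi^jv\rangle}{j!},
\]
and the function $n\mapsto\langle T,nv\rangle$ belongs to $\mcP$.

Fix a Haar measure $\dd n$ on the unimodular group $N$. No nonzero element of $\mcP$ integrates to zero against all of $C_c^\infty(N)$, so the integration map $C_c^\infty(N)\to\mcP^*$ is onto. We may therefore choose $\varphi\in C_c^\infty(N)$ with
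\begin{equation}\label{eq:reproducing}
 \int_N\varphi(n)f(n)\,\dd n=f(1)\qquad(f\in\mcP).
\end{equation}
Let $S_0\in E'$ be a Hahn--Banach extension of $T$, and put
\[
 \langle S,v\rangle=\int_N\varphi(n)\langle S_0,nv\rangle\,\dd n\qquad(v\in E).
\]
For $v\in E_0$ we have $\langle S_0,nv\rangle=\langle T,nv\rangle$, so \eqref{eq:reproducing} gives $\langle S,v\rangle=\langle T,v\rangle$.

The support of $\varphi$ is compact and $\|a_t\|$ grows at most exponentially. Moderate growth thus provides $d\ge0$ and a continuous seminorm $q$ with
\begin{equation}\label{eq:growth}
 |\langle S_0,na_tv\rangle|\le e^{dt}q(v)\qquad(n\in\supp\varphi,\ t\ge0,\ v\in E).
\end{equation}
Taking $t=0$ shows that $S$ is continuous.

It suffices to prove \eqref{eq:decay} for a product $D$ as in \eqref{eq:contraction}. Integration by parts on $N$ moves $D$ onto $\varphi$:
\[
 \langle S,Dv\rangle=\int_N\varphi_D(n)\langle S_0,nv\rangle\,\dd n\qquad(v\in E).
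\]
Here $\varphi_D$ is the image of $\varphi$ under a left-invariant differential operator, so $\supp\varphi_D\subset\supp\varphi$. By \eqref{eq:contraction} and \eqref{eq:growth}, for $t\ge0$,
\[
 |\langle S,a_tDv\rangle|=e^{-ct}\,|\langle S,Da_tv\rangle|\le\|\varphi_D\|_{L^1}\,e^{(d-m)t}q(v).\qedhere
\]
\end{proof}

\section{Meromorphic continuation of the Laplace transform}\label{sec:continuation}

This section continues the Laplace transform of $t\mapsto\langle S,a_tv\rangle$ to the whole plane. We first find polynomials in $H$ that map $E$ into $\IN^mE$, where the estimate \eqref{eq:decay} applies.

\subsection{Polynomials in \texorpdfstring{$H$}{H}}\label{ssec:polynomials}

Let $J\subset\mcZ(\fg)$ be an ideal of finite codimension annihilating $E$. For $m\ge1$ consider the right ideal
\[
 \mcR_m=\IN^m\,\mcU(\fg_\C)+J\,\mcU(\fg_\C).
\]

\begin{lemma}\label{lem:polynomials}
For every $m\ge1$ there is a nonconstant monic polynomial $b_m\in\C[x]$ with $b_m(H)\in\mcR_m$.
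\end{lemma}

\begin{proof}
The algebra $\mcZ(\fl)/\gamma_Q(J)\mcZ(\fl)$ is a finitely generated module over $\mcZ(\fg)/J$, so it is finite dimensional. Since $H\in\mcZ(\fl)$, some nonconstant monic $b_1$ satisfies $b_1(H)\in\gamma_Q(J)\mcZ(\fl)$. By \eqref{eq:HC}, $b_1(H)\in\mcR_1$.

Given $b_m$, put $\beta(x)=\prod_cb_m(x-c)$, where $c$ runs over the eigenvalues of $\ad H$ on $\fn$. If $\xi\in\fn$ has eigenvalue $c$, then
\[
 \beta(H)\xi=\xi\beta(H+c)\in\xi\,b_m(H)\,\mcU(\fg_\C)\subset\mcR_{m+1}.
\]
As $J$ is central, it follows that $\beta(H)\mcR_1\subset\mcR_{m+1}$. Take $b_{m+1}=\beta b_1$.
\end{proof}

\subsection{The continuation}\label{ssec:laplace}

Let $S$, $d$ and $q$ be as in Proposition~\ref{prop:tame}. By \eqref{eq:decay} with $D=1$, the integral
\[
 \mcL(s,v)=\int_0^\infty e^{st}\langle S,a_tv\rangle\,\dd t\qquad(v\in E)
\]
converges and is holomorphic for $\re s<-d$. Put $\Omega_m=\{s\in\C:\re s<m-d\}$.

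\begin{proposition}\label{prop:continuation}
For every $v\in E$, the function $\mcL(\cdot,v)$ continues meromorphically to $\C$, and the continuation is linear in $v$. It has the following properties, where $m\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v\in\IN^mE$, then $\mcL(\cdot,v)$ is holomorphic on $\Omega_m$.
\item Let $\Gamma\subset\Omega_m$ be a compact set containing no zero of $b_m$. Then no $\mcL(\cdot,v)$ has a pole on $\Gamma$, and $v\mapsto\sup_{s\in\Gamma}|\mcL(s,v)|$ is a continuous seminorm on $E$.
\item If $v\in E_0$, then $\mcL(\cdot,v)$ is a rational function whose poles are zeros of $b_k$, and
\[
 \mcL(s,v)=-\langle T,v\rangle\,s^{-1}+O(|s|^{-2})\qquad(s\to\infty).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D\in\IN^m$ and $v\in E$. By \eqref{eq:decay}, the integral defining $\mcL(s,Dv)$ converges and is holomorphic on all of $\Omega_m$, and there
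\begin{equation}\label{eq:L-bound}
 |\mcL(s,Dv)|\le\frac{C_D\,q(v)}{m-d-\re s}.
\end{equation}

For $\re s<-d$, integrating the identity
\[
 \frac{\dd}{\dd t}\bigl(e^{st}\langle S,a_tv\rangle\bigr)=-e^{st}\langle S,a_t(H-s)v\rangle
\]
over $[0,\infty)$ gives $\mcL(s,(H-s)v)=\langle S,v\rangle$. Define the polynomial
\[
 B_m(x,s)=\frac{b_m(x)-b_m(s)}{x-s}.
\]
Replacing $v$ by $B_m(H,s)v$, we obtain
\begin{equation}\label{eq:functional}
 b_m(s)\,\mcL(s,v)=\mcL(s,b_m(H)v)-\langle S,B_m(H,s)v\rangle\qquad(\re s<-d).
\end{equation}
By Lemma~\ref{lem:polynomials}, there are finitely many $D_i\in\IN^m$ and $u_i\in\mcU(\fg_\C)$ such that
\begin{equation}\label{eq:bm}
 b_m(H)v=\sum_iD_iu_iv\qquad\text{for all }v\in E.
\end{equation}
So the first term on the right of \eqref{eq:functional} is holomorphic on $\Omega_m$. The second is a polynomial in $s$. Dividing by $b_m(s)$ continues $\mcL(\cdot,v)$ meromorphically to $\Omega_m$, linearly in $v$. By uniqueness of continuation, these functions agree as $m$ grows and define a meromorphic function on $\C$. The same uniqueness and the first paragraph give (a).

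For $\Gamma$ as in (b), formulas \eqref{eq:L-bound}--\eqref{eq:bm} show that there is no pole on $\Gamma$ and that
\[
 \sup_{s\in\Gamma}|\mcL(s,v)|\le C\Bigl(\sum_iq(u_iv)+\sum_{j<\deg b_m}|\langle S,H^jv\rangle|\Bigr),
\]
with $C$ independent of $v$. This proves (b).

Finally, let $v\in E_0$ and take $m=k$. Since $E_0$ is stable under $a_t$ and $\fg$, formula \eqref{eq:bm} shows that $a_tb_k(H)v=b_k(H)a_tv$ lies in $\IN^kE_0$. On this space $S$ agrees with $T$ and therefore vanishes. Thus $\mcL(s,b_k(H)v)=0$, and \eqref{eq:functional} becomes
\[
 \mcL(s,v)=-\frac{\langle T,B_k(H,s)v\rangle}{b_k(s)}.
\]
As a polynomial in $s$, $B_k(x,s)$ is monic of degree $\deg b_k-1$. This proves (c).
\end{proof}

\section{Residues and completion of the proof}\label{sec:residues}

It remains to choose the contour in \eqref{eq:formula}.

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Choose $R_0>0$ such that all zeros of $b_k$ lie in $|s|<R_0$. Next choose an integer $m\ge R_0+d+1$, and then $R\in(R_0,R_0+1)$ such that $b_m$ has no zero on the circle $|s|=R$. The closed disc $|s|\le R$ lies in $\Omega_m$. With the circle positively oriented, put
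\[
 \langle\widetilde T,v\rangle=-\frac1{2\pi i}\oint_{|s|=R}\mcL(s,v)\,\dd s\qquad(v\in E).
\]
By Proposition~\ref{prop:continuation}(b), $\widetilde T$ is a continuous linear functional on $E$. By part (a) and Cauchy's theorem, it vanishes on $\IN^mE$, so $\IN^m\widetilde T=0$. If $v\in E_0$, then by part (c) all poles of $\mcL(\cdot,v)$ lie inside the circle. Letting the radius tend to infinity gives $\langle\widetilde T,v\rangle=\langle T,v\rangle$. Thus $\widetilde T$ is an $\IN$-finite extension of $T$.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[support conditions]\label{rem:support}
The proof in \cite{Xia26} passes through extension and lifting statements for distributions supported on a $Q$-orbit $O$ \cite[Theorem~3 and Proposition~9.1]{Xia26}. We did not need them, but in the $Q$-stable neighbourhood $W=X\setminus(\overline O\setminus O)$ they follow at once. Let $T\in\mcS'(W,\mcE_{F_1})^{[\fn]}$ be supported on $O$. The extension given by Theorem~\ref{thm:main}(i) vanishes on $W\setminus O=X\setminus\overline O$, so it is supported on $\overline O$.

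Given a Casselman--Wallach embedding $F_1\subset F_2$, put
\[
 E_0=\mcS(W,\mcE_{F_1})+\mcS(W\setminus O,\mcE_{F_2})\subset\mcS(X,\mcE_{F_2}).
\]
By Lemma~\ref{lem:schwartz}, this is the preimage of $\mcS(W\setminus O,\mcE_{F_2/F_1})$ in $\mcS(W,\mcE_{F_2})$, so it is closed. The two summands meet in $\mcS(W\setminus O,\mcE_{F_1})$, where $T$ vanishes. Hence $f_1+f_2\mapsto\langle T,f_1\rangle$ is a well-defined $\IN$-finite functional on $E_0$, continuous by the open mapping theorem. Extending it by Theorem~\ref{thm:abstract} and restricting to $W$ gives a lift of $T$ in $\mcS'(W,\mcE_{F_2})^{[\fn]}$ supported on $O$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abe12}
N.~Abe,
\emph{Generalized Jacquet modules of parabolically induced representations},
Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 419--473.

\bibitem{AG08}
A.~Aizenbud and D.~Gourevitch,
\emph{Schwartz functions on Nash manifolds},
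Int. Math. Res. Not. IMRN 2008, Art. ID rnm155.

\bibitem{CHM00}
W.~Casselman, H.~Hecht, and D.~Mili\v{c}i\'{c},
\emph{Bruhat filtrations and Whittaker vectors for real groups},
Proc. Sympos. Pure Math., vol.~68, Amer. Math. Soc., Providence, RI, 2000, pp.~151--190.

\bibitem{CM82}
W.~Casselman and D.~Mili\v{c}i\'{c},
\emph{Asymptotic behavior of matrix coefficients of admissible representations},
Duke Math. J. \textbf{49} (1982), 869--930.

\bibitem{CO75}
W.~Casselman and M.~S.~Osborne,
\emph{The $\mathfrak n$-cohomology of representations with an infinitesimal character},
Compositio Math. \textbf{31} (1975), 219--227.

\bibitem{CWYZ26}
K.~Y.~Chan, K.~Wu, J.~Yu, and H.~Zhang,
\emph{Stability of the smooth Casselman--Jacquet functor},
arXiv:2606.06243, 2026.

\bibitem{CS21}
Y.~Chen and B.~Sun,
\emph{Schwartz homologies of representations of almost linear Nash groups},
J. Funct. Anal. \textbf{280} (2021), Art. ID 108817.

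\bibitem{GSS16}
D.~Gourevitch, S.~Sahi, and E.~Sayag,
\emph{Analytic continuation of equivariant distributions},
arXiv:1608.03442, 2016.

\bibitem{HS15}
J.~Hong and B.~Sun,
\emph{Generalized semi-invariant distributions on $p$-adic spaces},
arXiv:1506.02766, 2015.

\bibitem{KV95}
A.~W.~Knapp and D.~A.~Vogan, Jr.,
\emph{Cohomological Induction and Unitary Representations},
Princeton University Press, Princeton, NJ, 1995.

\bibitem{LLY21}
N.~Li, G.~Liu, and J.~Yu,
\emph{A proof of Casselman's comparison theorem for standard minimal parabolic subalgebra},
arXiv:2102.03204, 2021.

\bibitem{Wal83}
N.~R.~Wallach,
\emph{Asymptotic expansions of generalized matrix entries of representations of real reductive groups},
in \emph{Lie Group Representations I}, Lecture Notes in Math., vol.~1024, Springer, Berlin, 1983, pp.~287--369.

\bibitem{Wal92}
N.~R.~Wallach,
\emph{Real Reductive Groups II},
Academic Press, Boston, MA, 1992.

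\bibitem{Xia26}
J.~Xiao,
\emph{Equivariant extension of $I_N$-finite tempered distributions on real flag varieties},
arXiv:2611.27202, 2026.

\bibitem{XY26}
J.~Xiao and J.~Yu,
\emph{A proof of Casselman's comparison conjecture},
arXiv:2611.25367, 2026.

\end{thebibliography}
\end{document}
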